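\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Res}{\mathrm{Res}}
\title{Proof of Random Wandering Around Homoclinic-like Manifolds in a Symplectic Map Chain of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Goto, Nozaki and Yamada observed numerically that the reduced map of a chain of three or four symplectic maps wanders randomly among homoclinic-like orbits. We prove that random wandering occurs for every number $N\ge3$ of sites. For $N=3$ an iterate of the map has the full shift on three symbols as a factor. For $N=4$ every one-sided sequence of four homoclinic orbits is followed for all time. For $N\ge5$, just above the modulational instability, the jumps of the amplitude peak can be chosen freely from an alphabet of about $N/2$ letters during $e^{c_1/h}$ excursions, where $h$ is the growth rate of the instability. The last result also holds for the original chain.
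\end{abstract}

\section{Introduction}

A transversal intersection of stable and unstable manifolds produces a Bernoulli shift. For a given symplectic map in four or more dimensions this criterion is hard to apply. Near a bifurcation the splitting of the manifolds is exponentially small. If the fixed point also has elliptic directions, the manifolds need not meet at all (see \cite{JBL}).

A ring of weakly coupled, weakly nonlinear oscillators shows both difficulties. Goto, Nozaki and Yamada \cite{GNY} reduced such a ring to a symplectic renormalization group map, which is also the split-step scheme of \cite{WH} for the nonlinear Schr\"odinger equation. Its uniform oscillation becomes modulationally unstable at a critical amplitude. Slightly above that amplitude they computed orbits for three and four sites. These orbits make repeated excursions, and the site with the largest amplitude changes irregularly. They interpreted the sequence of sites as a Bernoulli shift. The reduction method was developed further in \cite{GN}, but we know of no proof of this interpretation.

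For the discrete nonlinear Schr\"odinger (DNLS) flow, Melnikov's method has been applied to weakly coupled sites and to perturbations of integrable equations; see \cite{EJ,Li}. For Hamiltonian flows, Turaev and Shilnikov \cite{TS} described the orbits near several transversal loops of a saddle and found that the admissible sequences depend on the sign of the energy. Equal eigenvalues are treated in \cite{BN}. These theorems require nondegenerate loops and an exactly conserved energy, neither of which is given here.

The first purpose of this paper is to prove infinite symbolic dynamics for the two chain lengths of \cite{GNY} (Theorems \ref{t3} and \ref{t4}). We avoid estimating the splitting by combining Ushiki's theorem on entire maps \cite{U} with the topological crossings of Burns and Weiss \cite{BW}. Ushiki's theorem is used for the standard map in \cite{O}.

The second purpose is to treat every $N\ge5$ (Theorem \ref{t5}). There the leading normal form is rotationally symmetric and integrable. The sites are first distinguished by a term of order $N$, and we show by a positivity argument that this term never vanishes. The $N-3$ elliptic modes are controlled for exponentially long times by averaging of Neishtadt type \cite{Ne}; related slow manifolds are constructed in \cite{GL,KW}.

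Section 2 introduces the map and its normal form. Section 3 studies the whiskers for three, four, and five or more sites. Section 4 constructs orbits with prescribed sequences. Longer derivations are in the appendices.

\section{Reduced Map and Its Normal Form}

\subsection{The map and its symmetries}
Let $j\in\bZ_N$, $\vp_j=2\pi j/N$ and $\Delta x_j=x_{j+1}-2x_j+x_{j-1}$. The chain of \cite{GNY}, with the time step absorbed in $\ve$, is
\begin{equation}\label{chain}
x_j^{n+1}-2\cos\theta\,x_j^n+x_j^{n-1}=\ve\{\nu\Delta x_j^n-\alpha(x_j^n)^3\}.
\end{equation}
With $x_j^n\approx A_j^ne^{-i\theta n}+\mathrm{c.c.}$, its reduced map is
\begin{equation}\label{red}
(1-iT\Delta)A^{n+1}=(1+iT\Delta)\,e^{iQ|A^n|^2}A^n,
\end{equation}
where $T=\ve\nu/(4\sin\theta)$ and $Q=-3\ve\alpha/(2\sin\theta)$. As in \cite{GNY} we take $TQ>0$, and by complex conjugation we may assume $T,Q>0$.

The mean of $|A_j|^2$ is a constant $|A^0|^2$. We divide $A$ by $|A^0|$ and put
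\[
g=Q|A^0|^2,\qquad \kappa=\frac g{2T},\qquad (KA)_j=e^{ig|A_j|^2/2}A_j,\qquad C=\frac{1+iT\Delta}{1-iT\Delta}.
\]
The map (\ref{red}) is $CK^2$. It is conjugate to
\[
f=KCK
\]
by $K$, which preserves every $|A_j|$.

Modulo a common phase, $f$ is a symplectic map of $\bC P^{N-1}$. It commutes with the dihedral group $D_N$ of the ring. It is reversed by $R:A\mapsto\bar A$, that is, $RfR=f^{-1}$. For fixed $\kappa$ and small $T$ it is $O(T^2)$-close to the time-$2T$ map of the DNLS flow
\begin{equation}\label{dnls}
\dot A_j=i(\Delta A_j+\kappa|A_j|^2A_j).
\end{equation}

The uniform oscillation is a fixed point $O$ of $f$. Its whiskers are the unstable and stable manifolds $W^u$ and $W^s$. Near $O$ we fix the phase by $\sum A_j>0$. The nonconstant Fourier components of $\xi=\re A$ and $\eta=\im A$ are then canonical coordinates. On the $k$-th mode,
\[
Df(O)=\begin{pmatrix}\beta_k&s_k\\(\beta_k^2-1)/s_k&\beta_k\end{pmatrix},\qquad
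\beta_k=\frac{1+2g\sigma_k-\sigma_k^2}{1+\sigma_k^2},\qquad s_k=\frac{2\sigma_k}{1+\sigma_k^2},
\]
where $\sigma_k=4T\sin^2(\pi k/N)$. The modes $k=\pm1$ become unstable at $g=\sigma_1$. For $g>\sigma_1$ we define $h>0$ by $\cosh h=\beta_1$.

\subsection{Normal form near the onset}
Let $N\ge4$ and let $g$ be close to $\sigma_1$. Then $-1<\beta_k<1$ for $2\le k\le N-2$. After a canonical rescaling of each mode, $Df(O)$ is the time-one map of
\begin{equation}\label{quad}
\tfrac12|p|^2-\tfrac12\mu|q|^2+H_\Omega,\qquad H_\Omega=\tfrac12\sum_k\Omega_k|z_k|^2,\qquad 0<\Omega_k<\pi .
\end{equation}
Here $\mu=h^2$ is analytic in $g$, $X=(q,p)\in\bC^2$ and $z\in\bC^{N-3}$. The first mode of $\xi_j$ is a positive multiple of $\re(qe^{-i\vp_j})$. Thus $\arg q=\vp_j$ means a peak at the site $j$. We introduce scaled variables by replacing $(q,p,z)$ with $(hq,h^2p,h^{3/2}z)$.

\begin{proposition}\label{nf}
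Fix $N\ge4$, $T>0$ and a ball in the scaled variables. There is $c_0>0$ such that, for small $h$, an analytic $D_N$-equivariant canonical transformation $\mathrm{Id}+O(h^{1/2})$ turns $f$ into the time-one map of an equivariant, time-periodic system
\begin{equation}\label{flow}
\dot X=hV_H(X)+O(|z|^2)+O(\delta),\qquad \dot z=-i\,\Omega(X)z+O(|z|^2)+O(\delta).
\end{equation}
Here $\delta=e^{-c_0/h}$, $\Omega(X)$ is Hermitian, and $V_H$ is the Hamiltonian vector field of
\begin{align}
H&=H_{\rm rot}+d\,h^{N-4}\re q^N+O(h^{N-3}|X|^N),\label{H}\\
H_{\rm rot}&=\tfrac12|p|^2-\tfrac12|q|^2+c|q|^4+O(h|X|^4).\nonumber
\end{align}
The function $H_{\rm rot}$ is invariant under $X\mapsto e^{i\vp}X$, and the real numbers $c,d$ do not depend on $h$. The estimates hold on a complex neighbourhood, so they may be differentiated.
\end{proposition}

\begin{proposition}\label{coef}
If $N\ge5$ and $0<T\le1/4$, then $c>0>d$. If $N=4$ and $T$ is small, then $c-d>0>c+3d$.
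\end{proposition}

The proofs are in Appendices A and B. No Diophantine condition on the $\Omega_k$ is needed.

\section{Whiskers of the Uniform Oscillation}

\subsection{Crossing of whiskers in a symmetric sphere}
Let $S$ be the invariant sphere $\{A_2=A_3\}$ for $N=3$, and $\{A_0=A_1,\ A_2=A_3\}$ for $N=4$. In both cases $S$ is fixed by a reflection of the ring.

For $N=3$ put $W^{cs}=W^s$. For $N=4$ the invariant sphere $\{A_0=A_2,\ A_1=A_3\}$ is a centre manifold of $O$, and $W^{cs}$ denotes the stable manifold of a small neighbourhood of $O$ in it. For small $T$ and $h$, the point $O$ is Lyapunov stable within this centre manifold (Appendix D).

In both cases $W^u$ has dimension two and $W^{cs}$ has codimension two. We call a homoclinic point \emph{essential} if it is an isolated intersection of $W^u$ and $W^{cs}$ with index $\pm1$.

\begin{lemma}\label{cross}
Suppose that the curve $W^u\cap S$ meets $\operatorname{Fix}R$ at $Y\ne O$, transversally within $S$. Suppose also that the direction of $T_YW^u$ normal to $S$ is not tangent to $W^{cs}$. Then $Y$ is an essential homoclinic point.
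\end{lemma}
\begin{proof}
Take analytic coordinates on $S$ near $Y$ with $R(y_1,y_2)=(y_1,-y_2)$. The unstable curve is a graph $y_1=\psi(y_2)$, so the stable curve is $y_1=\psi(-y_2)$. By Appendix C these curves do not coincide. The odd analytic function $\psi(y_2)-\psi(-y_2)$ therefore has an isolated zero at $0$ and changes sign there.

Write $W^{cs}$ locally as $\{F_1=F_2=0\}$, with $F_1$ even and $F_2$ odd under the reflection. Use coordinates $(y_2,y_3)$ on $W^u$, with $y_2$ even and $y_3$ odd. By the second hypothesis, $F_2$ is $y_3$ times a nonvanishing function. On $y_3=0$ the function $F_1$ has an isolated zero with a change of sign. The index is therefore $\pm1$.
\end{proof}

\subsection{Three-site case}
We first consider the flow (\ref{dnls}) with $\kappa>3/2$. On $S$ write $(A_1,A_2,A_3)=(a,b,b)$, with $|a|^2=1+2\zeta$ and $|b|^2=1-\zeta$. The energy is $|\sum A_j|^2+\frac\kappa2\sum|A_j|^4$. On the level of $O$ we obtain
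\[
\re(a\bar b)=1+\tfrac12\zeta-\tfrac34\kappa\zeta^2 .
\]
Since $\dot\zeta=2\im(a\bar b)$, it follows that
\begin{equation}\label{loop3}
\dot\zeta^2=\zeta^2\left(6\kappa-9+3\kappa\zeta-\tfrac94\kappa^2\zeta^2\right).
\end{equation}
There are two homoclinic loops, with simple turning points
\[
\zeta_\pm=\frac2{3\kappa}\left(1\pm\sqrt{6\kappa-8}\right).
\]
At these points the loops cross $\operatorname{Fix}R=\{\im(a\bar b)=0\}$ transversally. Site 1 has the largest amplitude on the loop $\zeta>0$ and the smallest on the loop $\zeta<0$.

A normal variation has the form $(0,w,-w)$. Where $b\neq0$, put $w=(w_1+iw_2)b/|b|$. Then
\[
\dot w_1=\Gamma w_2,\qquad \dot w_2=\{2\kappa(1-\zeta)-\Gamma\}w_1,\qquad
\Gamma=\frac{3-\frac32\zeta-\frac34\kappa\zeta^2}{1-\zeta}.
\]
If both coefficients are positive along a loop, $w_1w_2$ increases strictly for every nonzero solution. No such solution can then decay at both ends, so the normal directions of $W^u$ and $W^s$ are distinct.

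On the loop $\zeta<0$, (\ref{loop3}) gives $\frac34\kappa\zeta^2\le2$, so $\Gamma>0$. Moreover
\[
(1-\zeta)\{2\kappa(1-\zeta)-\Gamma\}=2\kappa-3-(4\kappa-\tfrac32)\zeta+\tfrac{11}4\kappa\zeta^2>0 .
\]
The normal directions are thus distinct for every $\kappa>3/2$.

On the loop $\zeta>0$ we have $\zeta_+\to0$ and $\kappa\zeta_+^2\to8/3$ as $\kappa\to\infty$. Hence $1+o(1)\le\Gamma\le3+o(1)$, and both coefficients are positive for large $\kappa$. The two normal directions at the turning point depend analytically on $\kappa$. They therefore coincide only for $\kappa$ in a bounded set $\mathcal E$ with no accumulation point in $(3/2,\infty)$.

As $T\to0$, the iterate $f^{\lfloor1/2T\rfloor}$ converges with all derivatives to the time-one map of (\ref{dnls}). Compact pieces of the whiskers consequently converge in $C^1$, and Lemma \ref{cross} applies. For $\kappa\notin\mathcal E$ and small $T$ we obtain, by rotation, three essential homoclinic orbits $\gamma_j$. Site $j$ has the largest amplitude on $\gamma_j$. The loop $\zeta<0$ gives three more such orbits for every $\kappa>3/2$.

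\subsection{Four-site case}
Let $T$ be small, and then let $h$ be small. Put $q=e^{i\pi/4}(q_1+iq_2)$ and $p=e^{i\pi/4}(p_1+ip_2)$, so that $S=\{q_2=p_2=0,\ z=0\}$. The quartic part of (\ref{H}) at $h=0$ is
\[
(c-d)q_1^4+2(c+3d)q_1^2q_2^2+O(q_2^4).
\]
Since $c-d>0$, the limiting slow flow on $S$ has a homoclinic loop in $q_1>0$. On $S$ the reversor is $O(h^{1/2})$-close to $p_1\mapsto-p_1$. The iterate $f^{\lfloor1/h\rfloor}$ converges there to the time-one map of the slow flow. Hence $W^u\cap S$ crosses $\operatorname{Fix}R$ transversally near the tip of the loop, and the orbit of the crossing point stays near the loop.

Let $(y,w,\hat z)$ be a variation of $(q_2,p_2,z)$ along this orbit. In the slow time $\tau=ht$, (\ref{flow}) gives
\begin{gather*}
y'=w+O(h)\rho,\qquad w'=\{1-4(c+3d)q_1^2\}\,y+O(h)\rho,\\
|\hat z|'=O(\delta/h)\rho,\qquad\text{where }\rho=|y|+|w|+|\hat z| .
\end{gather*}
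The coefficient in braces is at least $1$. The cone $\{y\ge0,\ w\ge0,\ |\hat z|\le y+w\}$ is therefore forward invariant, and in it $y+w$ grows at least like $e^{\tau/2}$. The unstable direction $(1,1,0)$ at $O$ lies in the interior of the cone. The normal unstable vector thus grows exponentially in the future, which vectors tangent to $W^{cs}$ do not.

Lemma \ref{cross} now gives four essential homoclinic orbits $\gamma_j$. On $\gamma_j$ the sites $j$ and $j+1$ share the largest amplitude.

\subsection{Five or more sites}
Let $0<T\le1/4$. At $h=0$ the Hamiltonian (\ref{H}) has a circle of homoclinic loops
\begin{equation}\label{loops}
q=q_0(\tau)e^{i\vp},\qquad p=q_0'(\tau)e^{i\vp},\qquad q_0=(2c)^{-1/2}\sech\tau .
\end{equation}
Together with the origin they form the set $\{H=0,\ J=0\}$, where $J=\im(\bar qp)$.

Put $E=\pm h^{N-3}$, and consider a solution of (\ref{flow}) starting with $z=0$ and $H=E$. As long as $X$ stays in a fixed ball and $|z|^2\le\delta$, both $|z|$ and $H$ change at the rate $O(\delta)$. Hence, while $X$ stays in the ball and $t\le\delta^{-2/5}$,
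\begin{equation}\label{apriori}
|z|^2\le\delta,\qquad H=E+O(\delta^{1/2}),\qquad X'=V_H(X)+O(\delta/h).
\end{equation}
Primes denote derivatives with respect to $\tau=ht$. By (\ref{H}),
\begin{equation}\label{Jdot}
J'=d\,h^{N-4}\{N|q|^N\sin(N\arg q)+O(h|X|^N)\}+O(\delta/h).
\end{equation}

Put $u=(q+p)/\sqrt2$ and $s=(q-p)/\sqrt2$. Since $|X|^2\ge\mathrm{const}\,|E|$, the error $O(\delta/h)$ is smaller than $|X|^3$. Therefore
\begin{equation}\label{us}
u'=u+O(|X|^3),\qquad s'=-s+O(|X|^3),\qquad \bar su=-H+iJ+O(|X|^4).
\end{equation}
In a small fixed ball $|X|<r_1$ we have $(|u|^2-|s|^2)'\ge|X|^2>0$. We call an instant with $|u|=|s|$ in this ball a \emph{junction}. Junctions are transversal crossings, and $|X|^2\asymp|E|+|J|$ at a junction.

\begin{lemma}\label{pass}
Fix $B>0$. Suppose that $|J|\le B|E|$ and $\arg u=\vp$ at a junction. Then the next junction occurs after a slow time $O(\log(1/h))$. In between, $X$ stays within $o(1)$ of a time translate of the solution (\ref{loops}). The new values $J_+$ and $\vp_+$ depend continuously on the initial data and satisfy
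\begin{align}
J_+&=J+d\,h^{N-4}\{M\sin N\vp+o(1)\},\qquad M=N\int_{-\infty}^\infty q_0^N\,d\tau>0,\label{sep1}\\
\vp_+&=\vp+\arg(-E+iJ_+)+o(1).\label{sep2}
\end{align}
The terms $o(1)$ tend to zero uniformly as $h\to0$, within the time range of (\ref{apriori}).
\end{lemma}
\begin{proof}
Fix a small $r<r_1$. After the junction $|u|\ge|s|$, so (\ref{us}) gives
\[
|u|'=|u|\{1+O(|u|^2)\},\qquad(\arg u)'=O(|u|^2).
\]
The solution reaches $|X|=r$ in a time $O(\log(1/h))$, with $\arg u=\vp+O(r^2)$. At that moment $H$ and $J$ are $o(1)$, by (\ref{apriori}) and (\ref{Jdot}). So $X$ is within $o(1)$ of the outgoing part of a loop (\ref{loops}), whose angle is $\vp+O(r^2)+o(1)$.

The solution follows this loop for a time depending only on $r$. It returns to $|X|=r$ with $|s|>|u|$ and $\arg s=\vp+O(r^2)+o(1)$. While $|s|>|u|$, the modulus $|s|$ decays at the rate $1+O(|s|^2)$, and $(\arg s)'=O(|s|^2)$. Since $|X|^2\ge\mathrm{const}\,|E|$, a junction must occur within a time $O(\log(1/h))$. At this junction $\arg s=\vp+O(r^2)+o(1)$.

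Integrating (\ref{Jdot}) gives (\ref{sep1}) with an extra error $O(r^2)$ in the braces, because the two parts in $|X|<r$ contribute $O(r^N)$. The last identity in (\ref{us}) gives (\ref{sep2}) with the same extra error. As $r$ is arbitrary, these errors are $o(1)$. Continuity follows from transversality.
\end{proof}

\section{Random Sequences of Homoclinic-like Orbits}

\subsection{Infinite sequences for three and four sites}

\begin{theorem}\label{t3}
Let $N=3$, $\kappa>3/2$, $\kappa\notin\mathcal E$ and $0<T<T_0(\kappa)$. Given a neighbourhood of the closure of $\gamma_0\cup\gamma_1\cup\gamma_2$, there are an integer $n_0$ and a compact $f^{n_0}$-invariant set whose orbits stay in that neighbourhood. On this set $f^{n_0}$ has the full two-sided shift on three symbols as a factor. The symbol is the site with the largest amplitude during an excursion. Every periodic sequence is realized by a periodic orbit.

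If the site with the smallest amplitude is used as the symbol, the same holds for every $\kappa>3/2$. In particular, $f$ has positive topological entropy for every $\kappa>3/2$ and small $T$.
\end{theorem}

\begin{theorem}\label{t4}
Let $N=4$, $0<T<T_0$ and $0<h<h_0(T)$. For every infinite sequence $j_1,j_2,\dots$ in $\bZ_4$, there is an orbit whose successive excursions from $O$ follow $\gamma_{j_1},\gamma_{j_2},\dots$. The distance of the $n$-th excursion from $\gamma_{j_n}$ can be made uniformly small, and it tends to zero as $n\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
Near a fixed point, a diffeomorphism is topologically conjugate to the product of its hyperbolic linear part and its restriction $f_c$ to a centre manifold \cite{KP}. We thus have continuous coordinates near $O$, with $u,s$ in the unit disc, in which
\[
f(u,s,z)=(\Lambda u,\ \Lambda^{-1}s,\ f_c(z)),\qquad\Lambda=e^h>1.
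\]
For $N=3$ there is no $z$. For $N=4$ the map $f_c$ is Lyapunov stable. In both cases $W^{cs}$ is locally $\{u=0\}$.

Choose $m$ so that $G=f^m=(G^u,G^s,G^c)$ takes a point $(\hat u_j,0,0)$ of each $\gamma_j$ to a point $(0,\hat s_j,0)$ of the chart. Since $\gamma_j$ is essential, $\hat u_j$ is an isolated zero of $G^u(\cdot,0,0)$ of degree $\pm1$.

An orbit which waits $t_n$ steps near $O$ after its $n$-th excursion is a solution of
\begin{equation}\label{glue}
\begin{gathered}
G^u(Y_n)=\Lambda^{-t_n}u_{n+1},\qquad G^s(Y_n)=s_n,\qquad z_{n+1}=f_c^{t_n}(G^c(Y_n)),\\
Y_n=(u_n,\ \Lambda^{-t_{n-1}}s_{n-1},\ z_n).
\end{gathered}
\end{equation}

\emph{Three sites.} Take small disjoint closed discs $D_j$ centred at $\hat u_j$. There are $e,b>0$ such that, for $|s|\le e$, we have $|G^s|<1$ on $D_j$ and $|G^u|\ge b$ on $\partial D_j$. Let all $t_n$ equal an integer $t$ with $\Lambda^{-t}<\min(e,b)$.

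For a periodic sequence $(j_n)$, regard (\ref{glue}) as a finite cyclic system on $\prod_n(D_{j_n}\times\{|s_n|\le1\})$. Replace $\Lambda^{-t}$ by $\lambda\Lambda^{-t}$, with $0\le\lambda\le1$. No solution meets the boundary during this homotopy. At $\lambda=0$ the system decouples and has degree $\pm1$. So a periodic solution exists.

Limits of periodic solutions realize all two-sided sequences. The points $Y_0$ of all solutions form a compact $f^{m+t}$-invariant set, on which the sequence depends continuously on the point. If the discs are small and $t$ is large, the orbits stay in the given neighbourhood. The entropy of $f$ is at least $(\log3)/(m+t)$.

\emph{Four sites.} We first realize a sequence $(j_n)_{n\le-1}$ in the past. The waiting times are chosen recursively, in the spirit of \cite{GLS}. Fix a small $e_0>0$. Given $e_{n+1}$, choose a disc $D_n$ centred at $\hat u_{j_n}$ of radius less than $e_{n+1}$, and then numbers $b_n>0$ and $0<e_n<e_{n+1}/2$. We require that, for $u\in D_n$ and $|s|,|z|\le e_n$:
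\begin{itemize}
\item $|G^s|<1$, and $|G^u|\ge b_n$ if $u\in\partial D_n$;
\item the whole $f_c$-orbit of $G^c(u,s,z)$ lies in $|z|\le e_{n+1}$.
\end{itemize}
The second requirement can be met because $G^c(\hat u_j,0,0)=0$ and $f_c$ is stable. Finally choose $t_n$ with $\Lambda^{-t_n}<\min(b_n,e_{n+1})$.

Consider (\ref{glue}) for $-L\le n\le-1$, with $s_{-L-1}=z_{-L}=u_0=0$. Its third equation determines the $z_n$ as continuous functions of the other unknowns, with $|z_n|\le e_n$. Multiply the last two entries of $Y_n$, and the term $\Lambda^{-t_n}u_{n+1}$, by $\lambda\in[0,1]$. These bounds persist, and no solution meets the boundary. The degree is again $\pm1$, so a solution exists.

Letting $L\to\infty$ along a subsequence gives an orbit with the prescribed past. The map $R$ reverses time and preserves each $\gamma_j$. It turns this orbit into one with a prescribed future.
\end{proof}

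\subsection{Exponentially long sequences for five or more sites}
We call a word $j_1\dots j_L$ in $\bZ_N$ \emph{admissible} if the numbers $\cos(\vp_{j_{n+1}}-\vp_{j_n})$ are all positive or all negative. For either sign, the steps $j_{n+1}-j_n$ are independent letters from an alphabet of size $N/2+O(1)$. This alphabet always has at least two letters.

\begin{theorem}\label{t5}
Let $N\ge5$ and $0<T\le1/4$. There are $a_0,c_1,h_0>0$ with the following property. For $0<h<h_0$ and every admissible word of length $L\le e^{c_1/h}$, the map (\ref{red}) has an orbit with
\begin{equation}\label{train}
\frac{|A_j^m|^2}{|A^0|^2}=1+a_0h\sum_{n=1}^L\sech\bigl(h(m-m_n)\bigr)\cos(\vp_j-\vp_{j_n})+o(h)
\end{equation}
from before the first pulse until after the last. The pulses are separated by
\[
m_{n+1}-m_n=h^{-1}\{(N-3)\log(1/h)+O(1)\}.
\]
The errors are uniform in $j$, $m$ and the word.
\end{theorem}
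\begin{proof}
Take $c_1=c_0/3$. By Lemma \ref{pass}, $L$ excursions then take less time than $\delta^{-2/5}$, so (\ref{apriori}) applies throughout.

Choose the sign of $E$ opposite to that of the cosines. As $J$ runs over $[-B|E|,B|E|]$, the angle $\arg(-E+iJ)$ sweeps an arc of half-length $\arctan B$. This arc is centred at $0$ if $E<0$ and at $\pi$ if $E>0$. Fix $B$ and $0<\epsilon<\pi/(2N)$ so that the arc contains the $2\epsilon$-neighbourhood of every allowed step angle. Put $I_j=[\vp_j-\epsilon,\vp_j+\epsilon]$.

We start from the curve of junctions
\[
z=0,\qquad u=\rho e^{i\vp},\qquad s=-\operatorname{sgn}(E)\,u,\qquad\vp\in I_{j_1},
\]
where the small number $\rho=\rho(\vp)>0$ is determined by $H=E$. On this curve $J=0$. Let $J^{(n)}$ and $\vp^{(n)}$ be the values at the $n$-th junction. We construct nested closed parameter intervals such that, on the $n$-th one, $|J^{(n)}|\le B|E|$ and $\vp^{(n)}$ has range exactly $I_{j_n}$.

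Suppose that the $n$-th interval has been found. Where $\vp^{(n)}$ is an endpoint of $I_{j_n}$, (\ref{sep1}) gives
\[
J^{(n+1)}/|E|=d\,h^{-1}\{\pm M\sin N\epsilon+o(1)\}.
\]
Since $d\ne0$, these two values are large and have opposite signs. So there is a subinterval on which $J^{(n+1)}/|E|$ has range exactly $[-B,B]$. On it (\ref{sep1}) forces $\sin N\vp^{(n)}=o(1)$, that is,
\begin{equation}\label{lock}
\vp^{(n)}=\vp_{j_n}+o(1).
\end{equation}
By (\ref{sep2}) and the choice of $B$, the angle $\vp^{(n+1)}$ sweeps an arc containing $I_{j_{n+1}}$. A further subinterval completes the induction.

In the last interval choose a point with $\vp^{(L)}=\vp_{j_L}$. By (\ref{lock}) and Lemma \ref{pass}, its $n$-th excursion is within $o(1)$ of the loop (\ref{loops}) of angle $\vp_{j_n}$. Undoing the scaling gives (\ref{train}).

Between two pulses the junction has $|X|\asymp|E|^{1/2}$. By (\ref{us}), the slow time from it to either pulse is $\frac12\log(1/|E|)+O(1)$. This gives the spacing.
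\end{proof}

The sign condition on the words is the energy rule of \cite{TS,BN}. By (\ref{sep2}), it cannot be violated at the energies used here, apart from the borderline right angles. The words $10210120$ ($N=3$) and $112301$ ($N=4$) printed in \cite{GNY} also contain no two steps with cosines of opposite sign.

\subsection{Return to the original chain}
\begin{corollary}
Let $N\ge5$, $\nu\alpha<0$ and $\theta\notin\frac\pi2\bZ$. Choose $|A^0|$ so that
\[
-3\alpha|A^0|^2/\nu=2\sin^2(\pi/N)+\hat h^2
\]
with $\hat h>0$ small. There is $c_2>0$, independent of $\hat h$, such that the following holds for $0<\ve<\ve_0(\hat h)$. Every admissible word of length at most $e^{c_2/\hat h}$ is the sequence of peak sites of a solution of (\ref{chain}). Its envelope has the form (\ref{train}) after a rescaling of time.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{t5} also applies to the time-$t_0$ map of (\ref{dnls}), where $t_0$ is fixed and so small that all $\Omega_k<\pi$. Its coefficients are treated at the end of Appendix B, and its growth rate is $h\asymp\hat h$.

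For the chain, define $A^n$ by
\[
x^n=A^ne^{-i\theta n}+\mathrm{c.c.},\qquad x^{n+1}=A^ne^{-i\theta(n+1)}+\mathrm{c.c.}
\]
Then (\ref{chain}) is exactly
\[
A^{n+1}-A^n=\frac{i\ve\,e^{i\theta(n+1)}}{2\sin\theta}\{\nu\Delta x^{n+1}-\alpha(x^{n+1})^3\}.
\]
The oscillating factors $e^{\pm2i\theta n}$ and $e^{4i\theta n}$ on the right have bounded partial sums. By summation by parts and Gronwall's inequality, $A^n$ stays within $O(\ve)$ of the averaged flow on any bounded interval of $\ve n$. Up to scaling and complex conjugation, this flow is (\ref{dnls}) with $\kappa=-3\alpha|A^0|^2/\nu$. For fixed $\hat h$ only finitely many words occur, so one $\ve_0$ serves for all of them.
\end{proof}

\section{Conclusion}
Random wandering around homoclinic-like manifolds occurs in the reduced map for every $N\ge3$. For three sites we have proved the Bernoulli description of \cite{GNY}, as a factor of an iterate, for small $T$ and all supercritical $\kappa$ outside a discrete set. For five or more sites, which \cite{GNY} did not explore numerically, the lattice pins each pulse to a site while leaving a free choice of the next jump.

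Two questions remain open. For four sites our symbols are pairs of adjacent sites, whereas \cite{GNY} labels its excursions by single sites; we have not constructed those excursions. For $N\ge5$ our words are exponentially long but finite. Infinite words would require control of the slow drift in the elliptic modes.

\section*{Appendix}

\subsection*{Appendix A: Derivation of the normal form}
Put $Y=(X,z)$, first in unscaled variables, and write $f=Df(O)\circ f_1$. The maps $t^{-1}f_1(tY)$, $0\le t\le1$, form an equivariant symplectic isotopy from the identity to $f_1$. Its Hamiltonian is $O(|Y|^3)$. So $f$ is the time-one map of
\[
H_\Omega+Z+P,\qquad Z=\tfrac12|p|^2-\tfrac12\mu|q|^2,\qquad P(Y,t)=O(|Y|^3).
\]
Here $P$ is $D_N$-invariant and analytic in $(Y,\mu)$. We extend it periodically in $t$; its jumps in $t$ cause no difficulty.

\emph{One averaging step.} Call a function normal if it has the form
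\[
Z_0(X)+\sum Z_{kl}(X)z_k\bar z_l+O(|z|^3),
\]
with $Z_0$ and $Z_{kl}$ independent of $t$. Write $P=P^\circ+P^\perp$. The normal part $P^\circ$ consists of the terms of degree at least three in $z$, and of the time averages of the coefficients of $1$ and $z_k\bar z_l$. We solve
\[
\partial_t\chi+\{\chi,H_\Omega\}=P^\perp
\]
for a periodic $\chi$.

For each monomial in $z$ this is an equation $\dot\chi+i\omega\chi=b(t)$. For the monomials $z_k$, $z_kz_l$ and their conjugates, $|\omega|$ is $\Omega_k$ or $\Omega_k+\Omega_l$, and so lies in $(0,2\pi)$. For $1$ and $z_k\bar z_l$ we have $|\omega|<\pi$, and $b$ has mean zero; we take the solution of mean zero. In all cases the solution operator is bounded in the supremum norm.

Let $\Phi^\lambda$ be the flow of $\chi$ at frozen $t$. The transformation $\Phi^1$ replaces $Z$ by $Z+P^\circ$ and replaces $P$ by
\begin{equation}\label{rem}
P_+=\int_0^1\{Z+P-(1-\lambda)P^\perp,\chi\}\circ\Phi^\lambda\,d\lambda .
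\end{equation}
It preserves reality, the $D_N$ symmetry and the quadratic part of the Hamiltonian.

\emph{First stage.} Give $q,z,p,\mu$ the weights $1,\frac32,2,2$. A Poisson bracket lowers the weight by $3$. For $N\ge4$ the symmetry excludes terms cubic in $X$ alone. Hence $P$ has weight at least $\frac72$, and $Z$ and $P^\circ$ have weight at least $4$. By (\ref{rem}), each step raises the weight of $P$ by at least $\frac12$. We continue until it is at least $2N+2$.

A monomial $q^a\bar q^bp^k\bar p^l$ of $Z_0$ satisfies $a-b+k-l\equiv0\pmod N$. Among the monomials of degree greater than two with $a-b+k-l=0$, only $|q|^4$ has weight $4$, and none has less. All other monomials have degree at least $N$. Among them only $q^N$ and $\bar q^N$ have weight $N$, and by reflection symmetry their coefficients are equal. This defines $c$ and $d$.

Now scale the variables and divide the Hamiltonian by $h^3$. A term of weight $w$ acquires the factor $h^{w-3}$. Thus $Z_0/h$ has the form (\ref{H}), and the transformation so far is $\mathrm{Id}+O(h^{1/2})$.

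\emph{Second stage.} On a fixed complex polydisc we now have $\|\nabla Z\|=O(h)$ and $\|P\|=O(h^{2N-1})$. Repeat the step, shrinking the radius each time by $\ell=C_1h$. Cauchy's estimates and (\ref{rem}) give
\[
\|P_+\|\le C_2\left(\frac h\ell+\frac{\|P\|}{\ell^2}\right)\|P\|\le\frac12\|P\|,
\]
provided that $C_1$ is large and $h$ is small. The displacement in one step is $O(\|P\|/\ell)$, which is much smaller than $\ell$. The increments of $\nabla Z$ sum to $O(h^{2N-2})$, so $C_2$ is the same at every step.

After $\lfloor1/(C_1h)\rfloor$ steps the radius has decreased by at most $1$, and $\|P\|\le e^{-c_0/h}$. The function $H=Z_0/h$ has changed by an invariant function of size $O(h^{2N-2})$ with no quadratic part. It therefore still has the form (\ref{H}). Hamilton's equations are (\ref{flow}), and Proposition \ref{nf} follows.

\subsection*{Appendix B: Signs of the coefficients}
We read off $c$ and $d$ from standing waves. In this appendix the normal form is that of the first stage, in unscaled variables.

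For a real profile $u$ and a real number $\omega$, put $\chi_j=(gu_j^2-\omega)/2$. Direct calculation gives
\begin{equation}\label{res}
\begin{gathered}
CKu=e^{i\omega}K^{-1}u+2ie^{i\omega/2}(1-iT\Delta)^{-1}\Res,\\
\Res=u\sin\chi+T\Delta(u\cos\chi).
\end{gathered}
\end{equation}
So $\Res=0$ gives a fixed point of $f$. Set $u\cos\chi=(\omega/g)^{1/2}(1+v)$. Then
\begin{gather*}
\Res=(\omega/g)^{1/2}\{T\Delta v+F(v)\},\qquad F(v)=(1+v)\tan\chi,\\
\chi=\omega(2v+v^2)\,\frac{\sec^2\chi}{2-\omega\tan^2\chi/\chi}.
\end{gather*}
The last fraction has nonnegative Taylor coefficients in $\chi$. By Lagrange inversion, \emph{all Taylor coefficients of $F$ are nonnegative}. The first ones are given by
\begin{gather*}
\chi=\omega v+\tfrac12(\omega+\omega^3)v^2+\tfrac12(3\omega^3+\omega^5)v^3+\cdots,\\
F=\omega(v+av^2+bv^3+\cdots),\qquad a=\tfrac12(3+\omega^2),\qquad b=\tfrac12+\tfrac73\omega^2+\tfrac12\omega^4 .
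\end{gather*}
Since $u^2$ has mean one, $g=\omega+2\langle\chi\rangle$, where $\langle\cdot\rangle$ is the mean over sites.

\emph{The quartic terms.} On each reflection axis $\vp$, a branch of solutions
\[
v_j=2r\cos(\vp_j-\vp)+O(r^2)
\]
bifurcates from the simple eigenvalue $\omega=\sigma_1$ in the symmetric subspace. At order $r^2$, the mean of $v$ is $-2ar^2$, and its second harmonic is $(2ar^2/D)\cos2(\vp_j-\vp)$. Here $D=\sigma_2/\sigma_1-1=1+2\cos(2\pi/N)$. It follows that $\langle\chi\rangle=-2\omega r^2+O(r^3)$. The equation for the first harmonic then gives $g-\sigma_1=\sigma_1\Theta r^2+O(r^3)$, with
\[
\Theta=\begin{cases}4a^2-3b-4-2a^2/D,&N\ge5,\\ 2a^2-3b-4-(2a^2+b)\cos4\vp,&N=4.\end{cases}
\]
Here $a$ and $b$ are evaluated at $\omega=\sigma_1$.

In the normal form, the fixed point equation for $z$ gives $z=O(r^N)$ on this branch, because $e^{-i\Omega_k}\ne1$. Hence $\nabla Z_0=O(r^4)$. This gives $p=O(r^3)$ and $\mu=4\tilde c\,|q|^2+O(r^3)$, where $\tilde c=c$ for $N\ge5$ and $\tilde c=c+d\cos4\vp$ for $N=4$. To leading order, $\mu$ and $|q|$ are positive multiples of $g-\sigma_1$ and $r$. So $\tilde c$ is a positive multiple of $\Theta$, with a factor independent of $\vp$.

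For $N\ge5$ and $T\le1/4$ we have $\sigma_1^2<1/8$ and $D>1.6$. Therefore
\[
\Theta=\frac72-\sigma_1^2-\frac{\sigma_1^4}2-\frac{(3+\sigma_1^2)^2}{2D}>0.3,
\]
and $c>0$. For $N=4$ we have $\Theta=-1-5\cos4\vp+O(T^2)$. Using $\vp=0$ and $\vp=\pi/4$, we find that $(c,d)$ is a positive multiple of $(-1,-5)+O(T^2)$. Hence $c-d>0>c+3d$.

\emph{The term of order $N$.} Take $g=\omega=\sigma_1$, and consider the complex profile
\[
v_j=\sum_{k=1}^{N-2}V_k\,t^ke^{-ik\vp_j},\qquad V_1=1,
\]
where $t$ is a small complex parameter. The terms of $\Res$ of order $k$, for $2\le k\le N-2$, vanish if
\[
(\sigma_k-\sigma_1)V_k=\text{coefficient of $t^k$ in }\ F\Bigl(\sum_lV_lt^l\Bigr)-\omega\sum_lV_lt^l .
\]
The right side involves only $V_1,\dots,V_{k-1}$, with nonnegative coefficients, and it is at least $\omega aV_{k-1}$. Since $\sigma_k>\sigma_1$, induction gives $V_k>0$. At the next order the same positivity gives
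\[
\Res_j=\rho\,t^{N-1}e^{i\vp_j}+O(t^N),\qquad\rho\ge\omega aV_{N-2}>0 .
\]
Also $\langle u^2\rangle=1+O(t^N)$, because the coefficient of $t^k$ lies in the Fourier mode $e^{-ik\vp_j}$.

Treat $A$ and $\bar A$ as independent variables. Then $A=\bar A=u$ defines a curve $Y(t)$ in the complexified phase space. By (\ref{res}), $f(Y)-Y=O(t^{N-1})$. The factor $2i/(1+i\sigma_1)$ in (\ref{res}), followed by the shear $DK:\eta\mapsto\eta+g\xi$, gives the leading $\eta$-component $2\rho\,t^{N-1}e^{i\vp_j}$. So the $\bar p$-component of the displacement is a positive multiple of $\rho\,t^{N-1}$, up to $O(t^N)$. The transformation to normal form is tangent to the identity and does not change this leading term.

That transformation is also equivariant. In the new coordinates the curve therefore has
\[
q=l\,t+O(t^{N+1}),\qquad p=O(t^{N+1}),\qquad \bar q,\bar p=O(t^{N-1}),
\]
with $l>0$. The equations for $z$ and $\bar z$ give $z,\bar z=O(t^{N-1})$. Since $\mu=0$, along the flow from this point we have
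\[
\dot{\bar p}=-2\partial_qZ_0+O(t^N)=-Nd\,(lt)^{N-1}+O(t^N).
\]
Comparing the two expressions gives $d<0$. This proves Proposition \ref{coef}.

For the flow (\ref{dnls}), the residual is $\Res=\Delta u+\kappa u^3-\omega u$. With $u=(\omega/\kappa)^{1/2}(1+v)$, it is a positive multiple of $\Delta v+2\omega(v+\frac32v^2+\frac12v^3)$. The normalization is $\kappa=\omega\langle(1+v)^2\rangle$, and the leading $\eta$-displacement in time $t_0$ is $t_0\Res$. The same calculation, with $a=3/2$ and $b=1/2$, gives $c>0>d$ for $N\ge5$.

\subsection*{Appendix C: Non-coincidence of the whiskers}
Ushiki's theorem \cite{U} is stated for automorphisms of $\bC^2$. We give a proof for our surface.

On the matrices $\Pi_{jk}=A_j\bar A_k$, the factors of $f$ act by
\[
\Pi\mapsto C\Pi C^{-1},\qquad\Pi_{jk}\mapsto e^{ig(\Pi_{jj}-\Pi_{kk})/2}\Pi_{jk}.
\]
These are holomorphic automorphisms of $\bC^{N\times N}$. They preserve the complexification $S_\bC$ of $S$. This is the smooth closed surface of rank-one matrices of trace $N$ whose rows and columns are invariant under the reflection. The complex whiskers of the saddle $O$ in $S_\bC$ are the images of injective holomorphic immersions $\psi^u,\psi^s:\bC\to S_\bC$. We have $\psi^u(0)=\psi^s(0)=O$, with distinct tangents there.

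Suppose that $\psi^u(t)=\psi^s(t')$ has a non-isolated solution. Near such a solution the two curves coincide. The non-isolated solutions therefore form a closed subset of $\bC^2$, which is the graph of an injective holomorphic function $\phi$ on an open set $U\ne\emptyset$.

Since the graph is closed, $\phi\to\infty$ at each point of $\partial U$. Near such a point, extend $1/\phi$ by zero outside $U$. The result is continuous, and holomorphic away from its zeros. By Rad\'o's theorem it is holomorphic, so its zeros are isolated. Thus $\phi$ extends to an injective meromorphic function on $\bC$, which must be a M\"obius map.

If $\phi(\infty)$ is finite, then $\psi^u=\psi^s\circ\phi$ is bounded, and hence constant. Otherwise $\phi$ is affine with $\phi(0)=0$, and the whiskers are tangent at $O$. Both alternatives are impossible.

\subsection*{Appendix D: Stability in the centre manifold for four sites}
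On $\{A_0=A_2=a,\ A_1=A_3=b\}$, put $|a|^2=1+\zeta$ and $\vartheta=\arg a-\arg b$. In the canonical variables $(\zeta,\vartheta)$, the flow (\ref{dnls}) has the Hamiltonian
\[
-4\sqrt{1-\zeta^2}\cos\vartheta-\kappa\zeta^2 .
\]
At the threshold $\kappa=1$ this equals
\[
-4+\zeta^2+2\vartheta^2+\tfrac12\zeta^4-\zeta^2\vartheta^2-\tfrac16\vartheta^4+\cdots .
\]
The average of the quartic part over the ellipse $\zeta=\sqrt2\,r\cos\phi$, $\vartheta=r\sin\phi$ is $\frac7{16}r^4\ne0$.

The restriction $f_c$ is odd in $(\zeta,\vartheta)$ and is $O(T^2)$-close to the time-$2T$ map of this flow. For small $T$ and $\kappa$ near $1$, its rotation angle and its first Birkhoff coefficient are therefore nonzero multiples of $T$, up to $O(T^2)$. In particular there is no resonance of order at most four. By Moser's theorem \cite{SM}, such a fixed point of an area-preserving map is surrounded by arbitrarily small invariant curves. It is therefore Lyapunov stable.

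\begin{thebibliography}{99}
\bibitem{JBL} T. J\'ez\'equel, P. Bernard and \'E. Lombardi, arXiv:1401.1509.
\bibitem{GNY} S. Goto, K. Nozaki and H. Yamada, Prog. Theor. Phys. {\bf107} (2002), 637; arXiv:nlin/0112048.
\bibitem{WH} J. A. C. Weideman and B. M. Herbst, SIAM J. Numer. Anal. {\bf23} (1986), 485.
\bibitem{GN} S. Goto and K. Nozaki, arXiv:nlin/0309021.
\bibitem{EJ} J. C. Eilbeck and M. Johansson, arXiv:nlin/0211049.
\bibitem{Li} Y. C. Li, arXiv:math/0302197 and arXiv:math/0607443.
\bibitem{TS} D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. {\bf39} (1989), 165.
\bibitem{BN} S. Bolotin and P. Negrini, arXiv:1308.4604.
\bibitem{U} S. Ushiki, C. R. Acad. Sci. Paris S\'er. A {\bf291} (1980), 447.
\bibitem{BW} K. Burns and H. Weiss, Commun. Math. Phys. {\bf172} (1995), 95.
\bibitem{O} F. Oliveira, arXiv:2404.02209.
\bibitem{Ne} A. I. Neishtadt, J. Appl. Math. Mech. {\bf48} (1984), 133.
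\bibitem{GL} V. Gelfreich and L. Lerman, Nonlinearity {\bf15} (2002), 447.
\bibitem{KW} K. U. Kristiansen and C. Wulff, arXiv:1208.4219.
\bibitem{KP} U. Kirchgraber and K. J. Palmer, {\it Geometry in the Neighborhood of Invariant Manifolds of Maps and Flows and Linearization} (Longman, 1990).
\bibitem{GLS} M. Gidea, R. de la Llave and T. M-Seara, Commun. Pure Appl. Math. {\bf73} (2020), 150.
\bibitem{SM} C. L. Siegel and J. K. Moser, {\it Lectures on Celestial Mechanics} (Springer, 1971).
\end{thebibliography}
\end{document}
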